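# Stability and lifetime of discrete embedded solitary waves and breathers on the infinite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slowly decaying oscillatory potential can hold a localized linear mode inside the phonon band. Computations on 201 sites have continued such a mode into discrete Schrödinger solitary waves and Klein–Gordon breathers, and found both stable at small amplitude. We study these states on the infinite chain, for potentials decaying like $|n|^{-b}$ with $1/2<b<1$. No exact localized branch bifurcates from the mode. A branch does exist up to an error $\exp(-cP^{-(1-b)/b})$, where $P$ is the squared amplitude. If an impurity mode couples resonantly to a phonon, this branch is unstable at arbitrarily small $P$, with growth rate of order $P^2$. If there is no such resonance and the nearer band edge is repulsive, the state survives for a stretched-exponentially long time. The potential used in the computations is generically of the first kind. For a potential with the same tails, a single site energy switches between the two behaviors.

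## I. Introduction

Von Neumann and Wigner showed that an oscillating potential can bind a state at an energy inside the continuum [1]. Such embedded modes (EMs) were later constructed in tight-binding lattices [2,3]. Palmero, Molina, Cuevas-Maraver and Kevrekidis [4] continued an EM numerically in the discrete nonlinear Schrödinger (DNLS) and $\phi^4$ chains. They reported stability near the linear limit and instability beyond a critical amplitude. A finite chain has no continuous spectrum, however, so their results leave open what happens when the state can radiate.

Rigorous branches from embedded eigenvalues are known on the tadpole graph, where the eigenfunctions have compact support [5]. Embedded solitons of homogeneous lattices [6] have no linear limit. For slowly decaying Wigner–von Neumann potentials, the closest rigorous work we know is linear. Simonov [7] proved, in the continuum, that the spectral density has a stretched-exponential zero at a resonant energy that is not an eigenvalue. The exponent $(1-b)/b$ and the underlying tunneling picture appear there. Limiting absorption principles such as [8] exclude the resonant energies and the band edges, and we need both.

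Here we treat both chains at small amplitude on the infinite lattice. We show that the EM continues only up to an exponentially small error, and we give criteria for instability and for long-time stability. The instability mechanism is the Fermi golden rule known from excited states of the nonlinear Schrödinger equation [9]. We also prove that its coefficient is generically nonzero for the potential of [4], so that the critical amplitude on the infinite chain is zero.

Section II treats the DNLS chain and Section III the $\phi^4$ chain. Section IV applies the criteria to concrete potentials, and Section V lists what remains open.

## II. The DNLS chain

With unit coupling and $n\in\mathbb Z$, the model is
$$i\dot\Psi+H\Psi+\gamma|\Psi|^2\Psi=0,\qquad (Hu)_n=u_{n+1}+u_{n-1}+\epsilon_nu_n,\qquad\gamma=\pm1. \tag{1}$$
The potential is real and even, and as $n\to\infty$
$$\epsilon_n=n^{-b}\sum_jc_j\sin(2k_jn+\theta_j)+n^{-2b}F(n)+o(n^{-2b}),\qquad \tfrac12<b<1. \tag{2}$$
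The sum is finite, $c_j\ne0$, the $k_j\in(0,\pi/2)$ are distinct, and $F$ is a trigonometric polynomial with mean $\bar F$. The band is $[-2,2]$. We assume that $\omega'=2\cos k_1$ is an eigenvalue with a real, odd, normalized eigenfunction $\phi$. Put
$$\alpha=\frac{1-b}{b},\qquad \mathcal R=\{\pm2\cos k_j\},\qquad \mu=-\bar F-\sum_j\frac{c_j^2}{8\sin^2k_j}.$$
We call the upper band edge repulsive if $\mu>0$.

The potential of [4] belongs to this class. Count sites from the center, let the lattice size tend to infinity, and put $k=22\pi/101$, $s_n=\sin kn$ and $g_n=2/(1+n^{3/4})$. For $n\ge1$,
$$\phi_n\propto s_n\prod_{m=1}^{n-1}(1-g_ms_m^2s_{m+1}^2),\qquad \epsilon_n=g_ns_ns_{n+1}^3-\frac{g_{n-1}s_ns_{n-1}^3}{1-g_{n-1}s_{n-1}^2s_n^2}. \tag{3}$$
Since $\phi_0=0$, the construction leaves $\epsilon_0$ undetermined. With $x=\cos k$, expanding (3) gives $b=3/4$, $k_1=k$, $k_2=2k$ and
$$c_1=(1+2x^2)\sin k,\qquad c_2=-\tfrac12\sin3k,\qquad \bar F=-\tfrac1{32}(15x+20x^3).$$
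Hence $\alpha=1/3$, $\omega'\approx1.5497$, $2\cos k_2\approx0.40$, and $\mu\approx0.6540-0.6054-0.0256>0$.

Throughout, $\|\cdot\|$ is the $\ell^2$ norm and $\|f\|_\beta=\sup_n e^{\beta|n|^{1-b}}|f_n|$. The parameter $P>0$ is sufficiently small, and $c,C$ are positive constants independent of $P$.

### A. Linear case

For solutions of $(H-E)u=0$ on $n\ge0$, let $T(n,m)$ be the matrix taking $X_m=(u_{m+1},u_m)$ to $X_n$. Its determinant is one, so $\|T(n,m)\|=\|T(m,n)\|$.

Call $E_*$ a *barrier energy* if $E_*\in\mathcal R$, or if $E_*=2$ and $\mu>0$. For $E\in(-2,2]$ near $E_*$, define a detuning $d$ and a tunneling rate $a_n$ by
$$d=|E-E_*|,\qquad a_n=\frac{(c_j^2n^{-2b}/4-d^2)_+^{1/2}}{2\sin k_j}\qquad(E_*=\pm2\cos k_j),$$
$$d=(2-E)^{1/2},\qquad a_n=(\mu n^{-2b}-d^2)_+^{1/2}\qquad(E_*=2).$$
The rate vanishes beyond a turning point $\Lambda=\mathrm{const}\cdot d^{-1/b}$, which is infinite for $d=0$. Let $S(m,n)=\sum_{m<j\le n}a_j$.

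**Lemma 1.**

(a) $T(n,m)$ is uniformly bounded for $E$ in compact subsets of $(-2,2)\setminus\mathcal R$.

(b) For every $\eta>0$, all sufficiently small $d\ge0$ and all $m\le n$,
$$\big|\log\|T(n,m)\|-S(m,n)\big|\le\eta\min(n,\Lambda)^{1-b}+C_\eta .$$

(c) At $E=\omega'$ there are an unbounded solution $\tilde\phi$ and $\beta>0$ such that $|\tilde\phi_m\phi_n|\le Ce^{-2\beta(n^{1-b}-m^{1-b})}$ for $0\le m\le n$.

*Proof.* We use Harris–Lutz averaging [10]. Suppose the one-step matrices are $I+A_n+f_n\Phi(n)$, where $\Phi$ is a trigonometric polynomial of mean zero. Write $\Phi(n)=\Theta(n+1)-\Theta(n)$ with $\Theta$ a trigonometric polynomial. Where $f_n\|\Theta\|$ is small, the substitution $I+f_n\Theta(n)$ changes the steps to
$$I+A_n+\|\Theta\|\,O\big(|f_{n+1}-f_n|+f_n^2+|f_n|\|A_n\|\big).$$

Inside the band, variation of constants in the basis $\cos qn,\sin qn$ gives the steps
$$I+\frac{E-2\cos q-\epsilon_n}{2\sin q}\begin{pmatrix}-\sin2qn&\cos2qn-1\\ \cos2qn+1&\sin2qn\end{pmatrix}. \tag{4}$$
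Near the edge, put $h_n=1+n^{-b}\sum_jc_j\sin(2k_jn+\theta_j)/(4\sin^2k_j)$ for large $n$. Then $W_n=h_n((H-2)h)_n$ is $n^{-2b}$ times a trigonometric polynomial of mean $-\mu$, up to $o(n^{-2b})$. The variables $v_n=u_n/h_n$ and $r_n=h_nh_{n-1}(v_n-v_{n-1})$ obey
$$r_{n+1}=r_n-(d^2h_n^2+W_n)v_n,\qquad v_{n+1}=v_n+\frac{r_{n+1}}{h_nh_{n+1}}. \tag{5}$$

*Far zone.* Take $2\cos q=E$ in (4). The terms of order $n^{-b}$ have mean zero, with $\|\Theta\|\le C/\operatorname{dist}(E,\mathcal R)$. Since $n^{-2b}$ is summable, averaging proves (a).

In the variables $(v,r/d)$, the steps of (5) are
$$M_0+dn^{-b}\Phi(n)+O(n^{-2b}/d),\qquad M_0=\begin{pmatrix}1-d^2&d\\-d&1\end{pmatrix},$$
where $\Phi$ has frequencies $\pm2k_j$. The matrix $M_0$ preserves $x_1^2+x_2^2-dx_1x_2$ and rotates by an angle $O(d)$. In the frame rotating with $M_0$, averaging therefore has $\|\Theta\|\le C$.

In both cases the averaged steps are
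$$I+O(n^{-2b}/d)\qquad(n\ge A_0\Lambda) \tag{6}$$
for some fixed $A_0$. Thus $\log\|T(n,m)\|\le CA^{1-2b}\Lambda^{1-b}+C\log\Lambda$ for $n,m\ge A\Lambda$ and $A\ge A_0$. Fix $A$ so large that this error is acceptable in (b).

*Near zone.* Let $t_n=d+n^{-b}$, and note that $1/n=o(t_n)$. Take $2\cos q=E_*$ in (4), or use $(v,r/t_n)$ in (5). Averaging gives the steps
$$I+t_n\big(\mathcal A(d/t_n)+o(1)\big),$$
uniformly as $n\to\infty$ and $d\to0$. In the two cases,
$$\mathcal A(\tau)=\frac{\pm\tau\mathsf J-(1-\tau)c_j\mathsf S/2}{2\sin k_j},\qquad \mathcal A(\tau)=\begin{pmatrix}0&1\\ \mu(1-\tau)^2-\tau^2&0\end{pmatrix},$$
with $\mathsf J$ the rotation by $\pi/2$ and $\mathsf S$ a reflection. The eigenvalues of $t_n\mathcal A$ have real parts $\pm a_n$. The changes of variables and their inverses are $O(n)$, and they are bounded when $E_*\in\mathcal R$.

Given $\eta'>0$, cover $0\le\tau\le1$ by finitely many intervals, each with a norm in which the step is at most $1+a_n+\eta't_n$. Since $d/t_n$ is monotone, we change norm a bounded number of times. For $n\le A\Lambda$ we have $\sum_{j\le n}t_j\le C_A\min(n,\Lambda)^{1-b}$. This proves the upper bound in (b).

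*Cones.* For $n_0\le n\le(1-\eta')\Lambda$, with $n_0$ large, diagonalize $\mathcal A$ smoothly in $\tau$. The increments of $d/t_n$ are $O(1/n)$. In the resulting coordinates $(y^+,y^-)$ the steps are therefore $\operatorname{diag}(1+a_n,1-a_n)+o(a_n)$.

The cone $\mathcal C=\{|y^-|\le|y^+|\}$ and the narrower cone $|y^-|\le|y^+|/2$ are forward invariant. Inside $\mathcal C$, each step multiplies $|y^+|$ by $1+a_n+o(a_n)$. Outside it, each step multiplies $|y^-|$ by $1-a_n+o(a_n)$.

This gives the lower bound in (b) up to $n'=\lfloor(1-\eta')\Lambda\rfloor$. For larger $n$, use $\|T(n,m)\|\ge\|T(n',m)\|/\|T(n,n')\|$ if $m\le n'$, and $\|T\|\ge1$ otherwise, together with $S(n',\infty)\le C\eta'\Lambda^{1-b}$.

For (c), $\phi$ never enters $\mathcal C$, since it decays. Take $\tilde\phi$ in the narrower cone. Constancy of the Wronskian gives $|X_m(\tilde\phi)||X_m(\phi)|\le C$, and the contraction outside $\mathcal C$ gives the claim. ∎

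Scale $\tilde\phi$ so that the kernel $\mathcal K_{nm}=\tilde\phi_{\min(n,m)}\phi_{\max(n,m)}$, with $n\ge0$ and $m\ge1$, satisfies $(H-\omega')\mathcal Kf=f$ on $n\ge1$. If $f$ is odd and orthogonal to $\phi$, then $(\mathcal Kf)_0=0$, so $\mathcal Kf$ extends oddly. With $\Pi=1-|\phi\rangle\langle\phi|$, the operator $R=\Pi\mathcal K\Pi$ on odd sequences obeys
$$(H-\omega')R=\Pi,\qquad \|Rf\|_{\beta'}\le C\big\||n|^bf\big\|_{\beta'}\quad(0\le\beta'\le\beta), \tag{7}$$
because $\sum_mm^{-b}e^{-\beta|n^{1-b}-m^{1-b}|}\le C$. Let $w$ denote multiplication by $e^{-\beta|n|^{1-b}/2}$.

**Lemma 2.** Let $K\subset(-2,2]$ be a compact interval containing no eigenvalue other than possibly $\omega'$. If $2\in K$, assume that $\mu>0$ and that $\sigma(H)$ misses some interval $(2,2+\eta_0)$. Then
$$\|w(H-z)^{-1}\Pi w\|\le C$$
for all nonreal $z$ with real part in a neighborhood of $K$.

*Proof.* Treat the even and odd sectors separately. For almost every $E\in(-2,2)$, the solution decaying at $+\infty$ at energy $E+iy$ has a limit $\chi$ as $y\downarrow0$. Let $p$ be the real solution of the given parity. Normalize both by $|X_0|=1$.

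Let $D$ be their Wronskian, and let $J=|\operatorname{Im}\chi_{n+1}\bar\chi_n|$ be the conserved flux. Up to fixed positive factors, the modulus of the resolvent kernel and the spectral density of a rapidly decaying vector $f$ are
$$\frac{|p_m\chi_n|}{|D|}\quad(0\le m\le n),\qquad \frac{J|\langle p,f\rangle|^2}{|D|^2}. \tag{8}$$

*Flux bound.* We follow Simon [11]. Let $B_m=\sup_{n,n'\ge m}\|T(n,n')\|$. At $E+iy$ we have $\|T(n,m)\|\le B_m(1+B_my)^{n-m}$, which bounds $|X_n|/|X_m|$ from below. Insert this in $|\operatorname{Im}\chi_{m+1}\bar\chi_m|=y\sum_{n>m}|\chi_n|^2$ and let $y\downarrow0$. The result is
$$2J\le|X_m(\chi)|^2\le4B_m^3J. \tag{9}$$
The real and imaginary parts of $X_m(\chi)$ span the area $J$. Hence $|TX_m|\ge\|T\|J/|X_m|$ for every real matrix $T$, and likewise $|D|\ge J$. On compact subsets of $(-2,2)\setminus\mathcal R$, it follows that $J\ge c$ and that the kernel in (8) is bounded.

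*Near a barrier energy.* Apply (9) at $m=\lceil\Lambda\rceil$ and propagate with Lemma 1(b). Uniformly in $n$,
$$\log\big(|X_n(\chi)|/\sqrt J\big)=S(n,\infty)+o(\Lambda^{1-b}).$$
Thus $|X_n|$ drops by a factor $e^{c\Lambda^{1-b}}$ between $\Lambda/4$ and $\Lambda/2$. By forward invariance, $\chi$ lies outside $\mathcal C$ for $n_0\le n\le\Lambda/4$. Using the cone estimate there and the last display for $n\ge\Lambda/4$, we obtain
$$|X_n(\chi)|\le C_\eta e^{-S(0,n)+\eta n^{1-b}},\qquad |p_m\chi_n|\le C_\eta e^{2\eta n^{1-b}}\quad(m\le n). \tag{10}$$

As $E\to E_*$, every limit point of $\chi$ is therefore a nonzero, rapidly decaying solution. So $D$ stays away from zero unless $E_*$ is an eigenvalue in this sector. In the odd sector near $\omega'$, we have $|D|=|\chi_0|$ and
$$\chi_0\phi_1=(E-\omega')\sum_{n\ge1}\phi_n\chi_n.$$
Dominated convergence gives $|D|\ge c|E-\omega'|$.

*Above the edge.* If $2\in K$, the kernel at $E=2$ is bounded by $Ce^{-S(m,n)+2\eta n^{1-b}}$, so it maps $w^{1/2}\ell^2$ boundedly into $\ell^2$. Also $\|(H-2)(H-E)^{-1}\|\le2$ for $2<E<2+\eta_0/2$. Hence $(H-E)^{-1}w^{1/2}$ is uniformly bounded there.

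*Complex energies.* We have shown that $w^{1/2}(H-z)^{-1}w^{1/2}$, multiplied by $z-\omega'$ in the odd sector, has bounded boundary values almost everywhere near $K$. Up to constants, its matrix elements between unit vectors are Cauchy transforms $G$ of measures of uniformly bounded variation.

By the theorems of Smirnov and Kolmogorov [12], $\log^+|G|$ is dominated by the Poisson integral of its boundary values, and $\int\log^+|G(E+i0)|\,dE\le C$. The bound thus extends to nonreal $z$ with real part in a smaller neighborhood.

Finally, in the odd sector,
$$(H-z)^{-1}\Pi=R+(z-\omega')(H-z)^{-1}R,$$
and $R$ maps $w\ell^2$ boundedly into $w^{1/2}\ell^2$ by (7). ∎

### B. Nonlinear case

A standing wave $e^{i\omega t}Q$ solves (1) when its residual $r=(H-\omega)Q+\gamma|Q|^2Q$ vanishes.

**Theorem 1.**

(a) A nonzero standing wave in $\ell^2$ with $\omega\in(-2,2)$ has $\omega\in\mathcal R$. At $\omega=\omega'$ there is none of small norm. For $\omega\ne\omega'$ near $\omega'$, every $Q$ with $\|Q\|\le1$ satisfies
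$$\|r\|_{\ell^1}\ge e^{-C|\omega-\omega'|^{-\alpha}}\|Q\|_{\ell^\infty}.$$

(b) For each small $P$ there are a real odd profile $Q=\sqrt P\,q$ and a frequency $\omega$ such that
$$\|q-\phi\|_\beta\le CP,\qquad \omega=\omega'+\gamma P\sum_n\phi_n^4+O(P^2),\qquad \|r\|_{\ell^1}\le\rho:=e^{-cP^{-\alpha}}.$$

Part (a) shows that the exponent $\alpha$ in (b) is optimal.

*Proof.* (a) Regard $\gamma|Q|^2$ as a summable addition to the potential. It adds $O(|Q_n|^2)$ to the steps (4) and (6), so for $\omega\notin\mathcal R$ the transfer matrices stay bounded. Near $\omega'$ they are bounded by $e^{C\Lambda^{1-b}}\le e^{C'|\omega-\omega'|^{-\alpha}}$. Variation of constants from $\pm\infty$ gives the first and third assertions.

Now let $\omega=\omega'$ and $r=0$. On $n\ge0$, the sequence $Q+\gamma\mathcal K(|Q|^2Q)$ is a bounded solution of the linear equation, hence a multiple of $\phi$. The same holds on $n\le0$, and the equation at $n=0$ matches the two multiples up to $O(\|Q\|^2\|Q\|_{\ell^\infty})$. So $Q=A(\phi+O(\|Q\|^2))$ in $\ell^\infty$. Pairing the equation with $\phi$ gives $|A|^2A(\sum\phi_n^4+O(\|Q\|^2))=0$, which forces $A=0$ for small $\|Q\|$.

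(b) We switch off the detuning $\nu=\omega-\omega'$ at large distances. Let $N=(\delta_0/P)^{1/b}$, and let $1_N$ be the indicator of $|n|\le N$. For complex $|p|\le2P$, seek $q=\phi+h$, with $h$ odd and orthogonal to $\phi$, solving
$$(H-\omega'-\nu1_N)q+\gamma pq^3=0. \tag{11}$$
It suffices to solve
$$\nu=\gamma p\frac{\langle\phi,q^3\rangle}{\langle\phi,1_Nq\rangle},\qquad h=R(\nu1_Nq-\gamma pq^3).$$
Since $|\nu|N^b\le C\delta_0$, estimate (7) makes this a contraction on a ball $\|h\|_\beta\le CP$, for a small fixed $\delta_0$. The solution is analytic in $p$, so Cauchy's estimate gives $\|\partial_pq\|_\beta+|\partial_p\nu|\le C$ at $p=P$. There $r=-\nu(1-1_N)Q$, whose $\ell^1$ norm is $O(e^{-\beta N^{1-b}/2})$. ∎

For stability, define the *partner* of an energy $E$ by $E^*=2\omega'-E$. Two quanta of the EM can convert into a pair with energies $E$ and $E^*$. We consider two conditions on the linear lattice.

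- **(S)** $\mu>0$, and no eigenvalue $E\ne\omega'$ has $E^*\in\sigma(H)$.
- **(U)** Some eigenvalue $E_1>2$, with eigenfunction $\psi$, has $E_1^*\in(-2,2)\setminus\mathcal R$, and $\Gamma=\sum_n\phi_n^2\psi_ne_n\ne0$. Here $e$ is the solution at $E_1^*$ with the parity of $\psi$.

Removing all impurity modes, as suggested in [4], is impossible on the infinite chain. A discrete half-line Schrödinger operator with finitely many eigenvalues outside $[-2,2]$ is purely absolutely continuous on $[-2,2]$ [13, Theorem 3]. Condition (S) can still hold, with those eigenvalues below the band (Section IV).

Write $\Psi=e^{i\omega t}(Q+\xi)$. The linearization for $x=(\xi,\bar\xi)$ is $\dot x=i\mathcal Lx$. With $\sigma_3=\operatorname{diag}(1,-1)$ and $z_\pm=\omega\pm\lambda$,
$$\mathcal D(\lambda):=\sigma_3(\mathcal L-\lambda)=\operatorname{diag}(H-z_+,H-z_-)+\mathcal V,\qquad \mathcal V=\gamma Q^2\begin{pmatrix}2&1\\1&2\end{pmatrix}. \tag{12}$$
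Note that $\|w^{-1}\mathcal Vw^{-1}\|\le CP$.

**Theorem 2.** Under (S), the spectrum of $\mathcal L$ lies in $|\operatorname{Im}\lambda|\le C\rho^{1/3}$. If $\|\Psi(0)-Q\|\le\delta$ with $\rho\le\delta\le c$, then the solution of (1) satisfies
$$\|\Psi(t)-e^{i\omega t}Q\|\le\delta^{1/2}\qquad\text{for }|t|\le c\,\delta^{-1/8}.$$
In particular, the state $Q$ survives for a time at least $e^{cP^{-\alpha}}$.

*Proof.* Put $\tilde q=q+2P\partial_pq$, $Z_0=(q,-q)$ and $Z_1=(\tilde q,\tilde q)$. Equation (11) and its $p$-derivative give
$$\mathcal D(0)Z_0=O(\rho),\qquad \mathcal D(0)Z_1=\kappa\sigma_3Z_0+O(\rho),\qquad\kappa=2P\partial_p\nu. \tag{13}$$
Let $\mathcal D(\lambda)x=f$ and $y=|\operatorname{Im}\lambda|$. We claim that
$$\|x\|\le Cy^{-3}\|f\|\qquad\text{for }C\rho^{1/3}\le y\le1. \tag{14}$$

By (S), the set of $E\in\sigma(H)$ with $E^*\in\sigma(H)$ is $K=[2^*,2]$, and Lemma 2 applies to it. By compactness, one of the following two cases occurs.

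*Both $\operatorname{Re}z_\pm$ lie in the neighborhood given by Lemma 2.* Put $\vartheta=\|f\|+\rho\|x\|$. Pairing the equation with $Z_0$ and then with $Z_1$ gives
$$|\langle q,x_++x_-\rangle|\le C\vartheta/y,\qquad|\langle\tilde q,x_+-x_-\rangle|\le C\vartheta/y^2.$$
Hence $|\langle\phi,x_\pm\rangle|\le C\vartheta/y^2+CP\|wx\|$. Next, $\Pi x_\pm=(H-z_\pm)^{-1}\Pi(f-\mathcal Vx)_\pm$, so Lemma 2 gives
$$\|w\Pi x_\pm\|\le\|f\|/y+CP\|wx\|.$$
Together these yield $\|wx\|\le C\vartheta/y^2$. Then $\|x\|\le(\|f\|+CP\|wx\|)/y\le C\vartheta/y^3$, and absorbing the term $\rho\|x\|$ gives (14).

*One of $\operatorname{Re}z_\pm$ is at distance at least $c$ from $\sigma(H)$.* Say it is $\operatorname{Re}z_-$. Then $\|x_-\|\le C(\|f\|+P\|x\|)$. The imaginary part of $\langle x,\mathcal Dx\rangle$ gives
$$y\,\big|\|x_+\|^2-\|x_-\|^2\big|\le\|f\|\|x\|.$$
Hence $\|x\|\le C\|f\|/y$, which proves (14).

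Since $\mathcal D(\lambda)^*=\mathcal D(\bar\lambda)$, estimate (14) implies invertibility. For $y>1$ a Neumann series does the same. This proves the spectral claim.

The operator $\mathcal L$ is bounded. Cauchy's formula on a rectangle with horizontal sides $\operatorname{Im}\lambda=\pm1/T$ gives $\|e^{it\mathcal L}\|\le CT^3$ for $|t|\le T$, provided $1\le T\le c\rho^{-1/3}$. By Duhamel's formula, $m=\sup_{|t|\le T}\|\xi(t)\|$ satisfies
$$m\le CT^3\delta+CT^4(\rho+m^2)$$
as long as $m\le1$. For $T=c\delta^{-1/8}$, a continuity argument gives $m\le\delta^{1/2}$. ∎

**Theorem 3.** Under (U), for every small $P$ the linearization has an eigenmode with growth rate between $cP^2$ and $CP^2$. For $\rho^{1/2}\le\delta\le P^7$, some solution of (1) starts at distance $\delta$ from $Q$ and reaches distance $\delta^{2/3}/2$ from $e^{i\omega t}Q$ by the time $CP^{-2}\log(1/\delta)$.

*Proof.* Normalize $\psi$, put $\hat\psi=(\psi,0)$, and take $\lambda$ near $\lambda_0=E_1-\omega'$ with $\operatorname{Im}\lambda>0$. Let
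$$G=\operatorname{diag}\big((H-z_+)^{-1}(1-|\psi\rangle\langle\psi|),\ (H-z_-)^{-1}\big).$$
By Lemma 2 at $E_1^*$, the operator $wGw$ is uniformly bounded. So $x=\hat\psi-G\mathcal Vx$ has a solution in $\ell^2$, given by a Neumann series. It satisfies $\mathcal D(\lambda)x=0$ exactly when
$$z_+=E_1+\langle\hat\psi,\mathcal Vx\rangle=E_1+\langle\hat\psi,\mathcal V\hat\psi\rangle-\langle\mathcal V\hat\psi,G\mathcal V\hat\psi\rangle+O(P^3). \tag{15}$$
The imaginary part of the right side is
$$P^2\big|\operatorname{Im}\langle\phi^2\psi,(H-z_-)^{-1}\phi^2\psi\rangle\big|+O(P^2\operatorname{Im}\lambda+P^3).$$

By (8), (9) and $\Gamma\ne0$, the spectral density of $\phi^2\psi$ is bounded below near $E_1^*$. The leading term therefore lies between $cP^2$ and $CP^2$. Solved for $\lambda$, equation (15) defines a continuous map of a rectangle
$$|\operatorname{Re}\lambda-\lambda_0|\le CP,\qquad cP^2\le\operatorname{Im}\lambda\le CP^2$$
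into itself. Brouwer's theorem gives an eigenvalue $\lambda$. Since $\mathcal L$ is real, $\bar\lambda$ is also an eigenvalue, and its mode grows.

Let $t_1\le CP^{-2}\log(1/\delta)$ be the first time at which the linear flow has norm $\delta^{-1/3}$. Choose data of norm $\delta$ that nearly attain this norm. While $\|\xi\|\le2\delta^{2/3}$, the Duhamel term is at most $Ct_1\delta^{-1/3}(\rho+\delta^{4/3})=o(\delta^{2/3})$. This proves the last claim. ∎

The familiar device of absorbing the nonlinear term into the potential now gives exact states.

**Corollary.** For the potential $\epsilon_n-\gamma P\phi_n^2$, the wave $e^{i\omega't}\sqrt P\,\phi$ is an exact embedded solitary wave. For small $P$ it is spectrally stable if $H$ satisfies (S), and unstable if $H$ satisfies (U).

*Proof.* Now $\omega=\omega'$ and $q=\phi$, and all four entries of $\mathcal V$ equal $\gamma P\phi^2$. Solve $\tilde q=\phi-2\gamma PR(\phi^2\tilde q)$ by contraction. Then (13) holds with $\rho=0$ and $\kappa=2\gamma P\langle\phi^3,\tilde q\rangle$, and both proofs apply. ∎

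## III. The $\phi^4$ chain

After the substitution $u_n\to(-1)^nu_n$, the Klein–Gordon chain of [4] with unit coupling reads
$$\ddot u+(M+H)u+su^3=0,\qquad M=\omega_0^2+2,\qquad s=\pm1. \tag{16}$$
The EM has frequency $\Omega'=(M+\omega')^{1/2}$. We assume $\sigma(M+H)\subset(0,4\Omega'^2)$, so that no other harmonic is resonant. In (S) and (U), the partner is now defined by
$$\sqrt{M+E}+\sqrt{M+E^*}=2\Omega'.$$
Concavity of the square root gives $2^*>-2$, as before.

**Theorem 4.**

(a) No nonzero periodic solution of (16) with frequency near $\Omega'$ has small $\sup_t\|u(t)\|$.

(b) For small $P$ there is a localized periodic function $U(t)=\sqrt P\,q(\Omega t)$ that solves (16) up to a residual of norm $\rho=e^{-cP^{-\alpha}}$. It satisfies
$$q(\tau)=\phi\cos\tau+O(P),\qquad\Omega^2=\Omega'^2+\tfrac34sP\sum_n\phi_n^4+O(P^2).$$

(c) Theorems 2 and 3 hold for $U$, with Floquet exponents in place of eigenvalues and distances measured for $(u,\dot u)$ in $\ell^2\times\ell^2$.

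(d) Fix $H$ and an eigenvalue $E_1>2$. Then (U) holds for all but finitely many of the $M$ for which $E_1^*\in(-2,2)$.

*Proof.* (a) Let $\delta=\sup_t\|u(t)\|$ and $v_n=\sup_t|u_n(t)|$. The equation and Sobolev's inequality in time give $\sum v_n^2\le C\delta^2$. For harmonics $j\ne\pm1$, the Combes–Thomas estimate bounds the kernel of $(M+H-j^2\Omega^2)^{-1}$ by $C(1+j^2)^{-1}e^{-2c|n-m|}$. These harmonics therefore contribute at most $C\sum_me^{-2c|n-m|}v_m^3$ to $v_n$.

Suppose $\Omega\ne\Omega'$, and put $E=\Omega^2-M$. Since $\epsilon_n\to0$ and (6) holds, there is $n_1(E)$ such that
$$\|T(m,n)\|\le CA_m/A_n\quad(0\le n\le m),\qquad A_n=e^{c\min(|n|,n_1)},$$
with $C$ independent of $E$. By variation of constants from infinity, the fundamental harmonic contributes at most $CA_n^{-1}\sum_mA_mv_m^3$. Thus $\sup A_nv_n\le C\delta^2\sup A_nv_n<\infty$, so $u=0$.

If $\Omega=\Omega'$, apply $\mathcal K$ to the fundamental harmonic as in Theorem 1(a). This gives $u=A(\phi\cos(\Omega't+\theta)+O(\delta^2))$, and pairing that harmonic with $\phi$ gives $A=0$.

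(b) Write $q=\sum q_j\cos j\tau$ over odd $j>0$, with each $q_j$ odd in $n$, and use the algebra norm $\sum j^2\|q_j\|_\beta$. With $\nu=\Omega^2-\Omega'^2$, solve
$$(H-\omega'-\nu1_N)q_1+sp(q^3)_1=0,\qquad(M+H-j^2\Omega^2)q_j+sp(q^3)_j=0\quad(j\ge3).$$
For $j\ge3$ the inverses are $O(j^{-2})$ in $\|\cdot\|_\beta$ and analytic in $\nu$. The contraction of Theorem 1(b) therefore applies, including its bounds on $p$-derivatives.

(c) Write perturbations as $e^{i\lambda t}\sum_{j\text{ odd}}x_je^{ij\Omega t}$ with $|\operatorname{Re}\lambda|\le\Omega$. In place of (12) we obtain
$$\mathcal D(\lambda)=\operatorname{diag}(H-z_j)+3sU^2=\mathcal D(0)-\lambda B(\lambda),$$
where $z_j=(j\Omega+\lambda)^2-M$ and $B(\lambda)=\operatorname{diag}(2j\Omega+\lambda)$.

The distance from $z_j$ to $\sigma(H)$ is at least $cy$ for all $j$, and at least $cj^2$ for $|j|\ge3$. A Neumann series thus handles $y\ge\sqrt P$. For smaller $y$, the sequence $(j^2x_j)_{|j|\ge3}$ has norm $O(\|f\|+P\|wx\|)$, and $z_{\pm1}$ fall into the two cases of Theorem 2.

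For the first case, differentiate the equation for $q$ in $\tau$ and in $p$. This gives (13) with $B(0)$ in place of $\sigma_3$ and
$$Z_0=-i\partial_\tau q,\qquad Z_1=q+2P\partial_pq,\qquad\kappa=P\partial_p\nu/\Omega.$$
The two pairings now bound $(2\Omega+\lambda)\langle\phi,x_1\rangle\pm(2\Omega-\lambda)\langle\phi,x_{-1}\rangle$ by $C\vartheta/y^2+CP\|wx\|$. This suffices because $|2\Omega\pm\lambda|\ge\Omega$.

In the second case at most one $z_j$ is near $\sigma(H)$, and it has $|j\Omega+\operatorname{Re}\lambda|\ge c$. We then use
$$\operatorname{Im}\langle x,\mathcal Dx\rangle=-2\operatorname{Im}\lambda\sum_j(j\Omega+\operatorname{Re}\lambda)\|x_j\|^2.$$
So (14) holds again.

Let $\mathcal M$ be the linearized flow over the period $\pi/\Omega$ of $U^2$. Inverting $\mathcal M+e^{i\pi\lambda/\Omega}$ is a boundary value problem in time. Subtracting a cubic polynomial in $t$ that carries the boundary data reduces it to $\mathcal D(\lambda)x=f$. The inverse therefore has norm at most $Cy^{-3}$. Cauchy's formula gives $\|\mathcal M^l\|\le C|l|^3$ for $1\le|l|\le c\rho^{-1/3}$, and the Duhamel argument is unchanged.

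For instability, include the components $|j|\ge3$ in $G$. They add only $O(P^2\operatorname{Im}\lambda)$ to the imaginary part of (15). The coupling between $j=1$ and $j=-1$ is $\frac34sP\phi^2+O(P^2)$. Solving (15) as $\lambda=\sqrt{M+z_1}-\Omega$ gives the same fixed-point argument.

(d) Normalize $e(E)$ by its data at the origin. Since $\psi$ decays exponentially, $\Gamma(E)=\sum\phi_n^2\psi_ne_n(E)$ is analytic inside the ellipse through $E_1$ with foci $\pm2$.

Choose $n_0$ such that $E-\epsilon_n\ge2+c$ for $n>n_0$ and $E$ near $E_1$. The solutions with $(u_{n_0},u_{n_0+1})=(0,1)$ and $(1,1)$ are positive beyond $n_0$ and increase with $E$. At $E_1$, their products with $\psi_n$ are bounded, because the Green function on $n>n_0$ is bounded.

Thus $\psi_ne_n(E)$ is uniformly bounded as $E\uparrow E_1$, and $\Gamma(E)$ tends to a nonzero multiple of $\sum\phi_n^2\psi_n^2>0$. So $\Gamma$ has finitely many zeros in $[-2,2]$. Finally, $E_1^*$ is strictly decreasing in $M$. ∎

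## IV. A concrete realization: switching stability with one site

We return to the DNLS chain. The profile $Q$ is odd, so it does not depend on $\epsilon_0$. Its stability does. Let $E_1(\epsilon_0)=\max\sigma(H)$.

**Theorem 5.**

(a) On any compact interval of $\epsilon_0$ where $2<E_1<2+2\omega'$, condition (U) holds with finitely many exceptions.

(b) For the potential (3), this covers $0\le\epsilon_0\le3$.

(c) In (3), replace $g_n$ by $g_{n+l}$, where $l$ is a sufficiently large multiple of 101. Then there are $\epsilon_-<\epsilon_+$ such that:

- (S) holds for every $\epsilon_0<\epsilon_-$;
- (U) holds on $(\epsilon_-,\epsilon_+)$ outside a discrete set;
- (S) holds for $\epsilon_0>\epsilon_+$ outside a countable set.

*Proof.* (a) Let $H_+$ be the Dirichlet restriction of $H$ to $n\ge1$. Put $\chi(z)=(z-H_+)^{-1}\delta_1$, $\chi_0=1$ and $m(z)=\chi_1(z)$. Let $p(z)$ be the solution with $p_0=0$ and $p_1=1$.

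The top eigenfunction is positive, hence even. It is proportional to $\chi(E_1)$, with $\epsilon_0=E_1-2m(E_1)$, and $E_1$ increases strictly with $\epsilon_0$. Up to a nonzero factor, $\Gamma$ is the value at $z=E_1$ of
$$\Gamma(z)=\sum_{n\ge1}\phi_n^2\chi_n(z)e_n(z).$$
Here $e$ solves the equation at $z^*=2\omega'-z$, with $e_0=1$ and $e_1=\omega'-z+m(z)$. We show that $\Gamma\not\equiv0$ by continuing it to the EM.

Let $L(z)=\log|t|$, where $t$ is the larger root of $t+1/t=z$. Since $\epsilon_n\to0$, for every $\eta>0$ we have $|\chi_ne_n|\le Ce^{(L(z^*)-L(z)+\eta)n}$ locally uniformly. The level curves of $L$ are confocal ellipses. Hence $L(z^*)<L(z)$ on the connected set $\{\operatorname{Re}z>\omega'\}\setminus\sigma(H_+)$, and $\Gamma$ is analytic there.

Both $\sum\epsilon_n^2$ and $\sum\epsilon_n$ converge. Under these conditions $t^{-n}p_n(z)$ has a nonzero limit, locally uniformly off the real axis [14, Theorem 1.1]. Also $\chi_np_n$ is a diagonal entry of $(z-H_+)^{-1}$, so $|\chi_np_n|\le1/|\operatorname{Im}z|$. Since $e$ is a combination of $\chi(z^*)$ and $p(z^*)$, we may take $\eta=0$ off the real axis. Thus $\Gamma$ is continuous up to the half-line $z=\omega'+iy$, $y>0$.

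On that half-line $z^*=\bar z$, so $e=\bar\chi+i(2\operatorname{Im}m-y)\bar p$ and
$$y^2\chi_ne_n=|y\chi_n|^2+i(2y\operatorname{Im}m-y^2)\,y\chi_n\bar p_n.$$
Each of $|y\chi_n|$, $|ym|$ and $|y\chi_np_n|$ is at most one. As $y\downarrow0$, the spectral theorem gives $iy\chi_n\to2\phi_1\phi_n$, while $p_n\to\phi_n/\phi_1$. By dominated convergence,
$$y^2\,\Gamma(\omega'+iy)\longrightarrow-4\phi_1^2\sum_{n\ge1}\phi_n^4\ne0.$$
The zeros of $\Gamma$ are therefore isolated. The requirement $E_1^*\notin\mathcal R$ excludes finitely many further values.

(b) Formula (3) gives $\epsilon_1=s_1s_2^3>0.59$ and $0<\epsilon_2<0.2$. For $v=(\frac12,1,1,1,\frac12)$ on $|n|\le2$,
$$\langle v,(H-2)v\rangle=-1+\epsilon_0+2\epsilon_1+\tfrac12\epsilon_2>0,$$
so $E_1>2$.

The second term of $\epsilon_n$ in (3) is positive only if $s_ns_{n-1}<0$. In that case $|s_ns_{n-1}|\le(1-\cos k)/2<0.12$. Hence $\epsilon_n<2$ for $n\ne0$, and $E_1\le5<2+2\omega'$.

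(c) Since $s_{n+l}=s_n$, the new $H_+$ is the old operator restricted to $n>l$. It has the same $\omega'$, $\mathcal R$ and $\mu>0$.

At $E=2$, the eigenvectors of $\mathcal A(0)$ are $(1,\pm\sqrt\mu)$. A real solution $u$ in the narrower cone can therefore be taken positive for all large $n$. For large $l$ and nonzero $v\in\ell^2$ supported on $n>l$,
$$\langle v,(2-H_+)v\rangle\ge\sum_{n\ge l}u_nu_{n+1}\Big|\frac{v_{n+1}}{u_{n+1}}-\frac{v_n}{u_n}\Big|^2>0.$$
So $H_+$ has no eigenvalue in $[2,\infty)$.

The decaying solution at $E=2$ obtained from (10) can then be normalized by $\chi_0=1$. Since $(2-H_+)\chi=\delta_1$, we have $m(z)\to\chi_1=:m(2)$ as $z\downarrow2$. Let $\epsilon_-$ and $\epsilon_+$ be the values of the increasing function $z-2m(z)$ at $2$ and at $2+2\omega'$.

For $\epsilon_0<\epsilon_-$, the operator $H$ has no eigenvalue in $[2,\infty)$. Also $\mathcal R\cap[2^*,2]=\{\omega'\}$, so (S) holds. For $\epsilon_0>\epsilon_-$, there is exactly one eigenvalue $E_1$ in $[2,\infty)$, and part (a) applies below $\epsilon_+$.

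Above $\epsilon_+$, (S) fails only if $E_1^*$ is an eigenvalue below the band. Those eigenvalues are nondecreasing in $\epsilon_0$, while $E_1^*$ is strictly decreasing. Each of them therefore meets $E_1^*$ at most once. ∎

For large $M$, the potentials in (c) with $\epsilon_0<\epsilon_-$ also satisfy (S) for the $\phi^4$ chain, because its partner map tends to $2\omega'-E$. In the electrical lattice proposed in [4], changing $\epsilon_0$ means changing one inductor.

## V. Conclusions and future challenges

On the infinite chain, the EM continues into the nonlinear regime only up to an error beyond all orders, and small amplitude alone does not make the resulting state stable. For the DNLS potential of [4], the state is unstable at every small power for all but finitely many $\epsilon_0\in[0,3]$. Shifting the envelope and lowering the central site gives a lifetime of at least $\exp(cP^{-1/3})$. These results do not contradict the finite-chain computations, which involve a discrete spectrum and count growth rates below $10^{-3}$ as stable.

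We have not located the exceptional values of $\epsilon_0$, nor treated potentials satisfying neither (S) nor (U). The optimality of $\alpha$ is proved for the DNLS residual, and a matching upper bound on the lifetime remains open. The finite-amplitude threshold under (S) and the effect of circuit losses also remain to be determined.
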